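\documentclass[aps,amsmath,amssymb]{revtex4}
\usepackage[T1]{fontenc}

\begin{document}

\title{Exact scalar metric fluctuations of the Ponce de Le\'on metric in the STM theory of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve without approximation the 5D Einstein equations for the exponential metric used to describe non-perturbative scalar fluctuations of the Ponce de Le\'on metric. No solution depends on the three spatial coordinates, and on an apparent vacuum the background is the only solution unless the universe is radiation dominated. We then give a different 5D metric which carries exact metric and inflaton fluctuations of arbitrary amplitude.
\end{abstract}
\maketitle

\section{Introduction}

Several theories of gravity describe our universe as a hypersurface in a space with a non-compact extra dimension. In brane models matter is confined to that hypersurface \cite{rs}. In the Space-Time-Matter (STM) theory it is induced there by the geometry of a 5D vacuum \cite{ow}. To account for structure formation, such a theory must contain scalar metric fluctuations.

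These fluctuations were studied to first order in \cite{ab0}. Anabitarte and Bellini extended the formalism to strong fluctuations by replacing the factors $1\pm2\psi$ in the metric with $e^{\pm2\psi}$, first for a de Sitter expansion \cite{ab1} and then for a power-law expansion \cite{ab2}. They wrote down the Lagrange equations and the diagonal Einstein equations, and left this non-linear system unsolved. In a later version, with $g_{ll}$ unperturbed, the non-diagonal equations were also given, and the system was treated in the weak field limit \cite{abm}. To our knowledge, the exact solutions have not been determined.

The background is the Riemann flat Ponce de Le\'on metric \cite{pdl,sw},
\begin{equation}\label{bg}
dS^2=-l^2dt^2+\frac{t^2}{(p-1)^2}\,dl^2+u^2d\vec x^{\,2},\qquad
u=\left(\frac{t}{t_0}\right)^{p}l^{\frac{p}{p-1}},
\end{equation}
with $t,l>0$, $p>0$ and $p\neq1$. Each hypersurface $l=l_0$ is a spatially flat universe with scale factor $a\propto t^p$.

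In this letter we find all the solutions of the formalism of \cite{ab1,ab2}, assuming no symmetry, smallness or boundary condition. None of them is a spatial fluctuation. We then construct exact fluctuations of (\ref{bg}) by adapting the ambient metric of Fefferman and Graham \cite{fg}. All fields are classical, real and smooth.

\section{Formalism}

The perturbed metric of \cite{ab2} is, in our signature,
\begin{equation}\label{met}
dS^2=-l^2e^{2\psi}dt^2+e^{-2\psi}\left[\frac{t^2}{(p-1)^2}\,dl^2+u^2d\vec x^{\,2}\right],
\end{equation}
where $\psi=\psi(t,\vec x,l)$. It is coupled to a massless field $\varphi(t,\vec x,l)$. After absorbing $\sqrt{8\pi G}$ in $\varphi$, the Einstein equations are
\begin{equation}\label{ein}
R_{IJ}=\epsilon\,\varphi_{,I}\varphi_{,J},\qquad I,J=0,\dots,4 .
\end{equation}
We allow both a canonical field ($\epsilon=1$) and a phantom field ($\epsilon=-1$). Varying the action with respect to $\psi$ gives a combination of these equations, and $\Box\varphi=0$ follows from the Bianchi identity. The apparent vacuum of \cite{ab1,ab2} requires in addition ${}^{(5)}R=0$. We shall prove the following.

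\medskip
\noindent{\bf Result 1.} {\it Let (\ref{met}) and $\varphi$ satisfy (\ref{ein}) on any open coordinate box.

(i) Both $\psi$ and $\varphi$ are independent of $\vec x$.

(ii) If also ${}^{(5)}R=0$, then $\varphi$ is constant. For $p\neq1/2$ the only solution is $\psi=0$. For $p=1/2$ the solutions are exactly
\begin{equation}\label{rad}
e^{-\psi}=l\,F(z),\qquad z=l^2,\qquad \frac{d^2F}{dz^2}=\frac34F^5,\qquad F>0 .
\end{equation}
These statements include the limit $p=\infty$, which is the metric of \cite{ab1}.}

\subsection{5D Einstein equations for the exponential metric}

We define the constants
\[
\nu=\frac1p,\qquad r=\nu-1\neq0,\qquad q=\nu-2,\qquad k=1+\frac{2r}{3}>0,
\]
and the coordinates $\tau=p\ln t$ and $y=-\frac{p}{p-1}\ln l$. Up to constant rescalings of $\vec x$ and of the metric, which do not affect (\ref{ein}), the metric (\ref{met}) becomes
\begin{equation}\label{metF}
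dS^2=-\frac{e^{2\nu\tau+2qy}}{F^2}\,d\tau^2+F^2\left[e^{2\nu(\tau+y)}dy^2+e^{2\tau}d\vec x^{\,2}\right],\qquad F=e^{-\psi-y}.
\end{equation}
For $\nu=0$ and $l=e^{-y}$ this is the metric of \cite{ab1}, so we take any $\nu\geq0$ with $\nu\neq1$. Coordinate subscripts on scalars denote derivatives, and $\nabla$ is the flat gradient in $\vec x$. We also put
\[
\chi=1-\psi_\tau,\qquad W=e^{-4\psi},\qquad E=e^{2r\tau+2\nu y}.
\]

The slices of constant $\tau$ are conformally flat. Their principal curvatures, multiplied by the lapse, are $\chi,\chi,\chi,\chi+r$. The Gauss, Codazzi and Ricci equations give
\begin{align}
FR_{ij}&=-F_{ij}+E^{-1}\Lambda\,\delta_{ij},\nonumber\\
FR_{yi}&=-F_{yi}+2qF_i,\nonumber\\
FR_{\tau i}&=-3F_{\tau i}-3kF_i,\nonumber\\
FR_{\tau y}&=-3F_{\tau y}+3q(F_\tau+F_y+F),\label{ric}\\
FR_{yy}&=-F_{yy}+(\nu+4q)F_y+2qF+rFW(5\chi-2)+\Lambda,\nonumber\\
WG_{\tau\tau}&=3W\chi(2\chi+r)-3\left(F_{yy}-\nu F_y+E\nabla^2F\right)/F,\nonumber
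\end{align}
where
\[
\Lambda=FW\left[\chi_\tau+\chi(5\chi-2)\right]-E\nabla^2F-F_{yy}+2F_y .
\]
For $\nu=0$ these expressions reproduce the Ricci scalar of \cite{ab1}. The right sides of the non-diagonal components are linear in $F$, and this is what makes the system solvable.

Now let $f=e^{k\tau-2qy}F$ and $\mu=f\Lambda/(FE)$, so that
\begin{equation}\label{Wchi}
W=f^4e^{-4k\tau+(8q+4)y},\qquad \chi=\frac{f_\tau}{f}-\frac{2r}{3}.
\end{equation}
Equations (\ref{ein}) and the definition of $\Lambda$ imply
\begin{align}
&f_{ij}+\epsilon f\varphi_i\varphi_j=\mu\,\delta_{ij},\qquad
f_{iy}+\epsilon f\varphi_i\varphi_y=0,\qquad
3f_{i\tau}+\epsilon f\varphi_i\varphi_\tau=0,\label{a}\\
&3f_{\tau y}+\epsilon f\varphi_\tau\varphi_y+3qf_\tau-5rf_y-8qrf=0,\label{d}\\
&f_{yy}+\epsilon f\varphi_y^2-\nu f_y-6qrf-E\mu=rfW(5\chi-2),\label{e}\\
&E(\mu+\nabla^2f)+f_{yy}+(4q-2)f_y+4q(q-1)f=fW\left[\chi_\tau+\chi(5\chi-2)\right].\label{g}
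\end{align}

\subsection{Absence of spatial fluctuations}

If part (i) were false, one of the following three cases would hold on an open set. We exclude each of them, passing to smaller open sets when necessary.

\subsubsection{The case $\nabla\varphi=0$, $\nabla f\neq0$}

By (\ref{a}), $\mu$, $f_\tau$ and $f_y$ do not depend on $\vec x$. At fixed $(\tau,y)$ the function $f$ ranges over an interval, so (\ref{e}) and (\ref{g}) are polynomial identities in $f$. The left side of (\ref{e}) has degree at most one, and its right side is a non-zero multiple of $f^4[5f_\tau-(2+10r/3)f]$. Hence $r=-3/5$ and $\chi=2/5$. The right side of (\ref{g}) then vanishes, so $q(q-1)=0$. This is false, because $q=-8/5$.

\subsubsection{The case $\nabla\varphi\neq0$, $\varphi_\tau=0$}

Here $f_{i\tau}=0$, and the $\tau$-derivative of the first equation in (\ref{a}) is $\epsilon f_\tau\varphi_i\varphi_j=\mu_\tau\delta_{ij}$. Comparing ranks gives $f_\tau=\mu_\tau=0$, so $\chi=-2r/3$. Equation (\ref{d}) gives $5f_y=-8qf$, and (\ref{g}) becomes
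\[
E(\mu+\nabla^2f)+\frac{4}{25}\,q(q-5)f=fW\chi(5\chi-2).
\]
The three terms depend on $\tau$ as $e^{2r\tau}$, $1$ and $e^{-4k\tau}$. The middle one must vanish, so $q=0$ or $q=5$, and $r>0$. Then the three exponents are distinct, and the right side must vanish too. This contradicts $\chi<0$.

\subsubsection{The case $\nabla\varphi\neq0$, $\varphi_\tau\neq0$}

We first integrate (\ref{a}). In terms of the one-form $\omega=d\varphi-\frac23\varphi_\tau d\tau$, these equations read
\begin{equation}\label{form}
df_i=\mu\,dx^i-\epsilon f\varphi_i\,\omega .
\end{equation}
Taking the exterior derivative and multiplying by $\omega$, we obtain
\[
\omega\wedge d\mu\wedge dx^i=\epsilon f\varphi_i\;\omega\wedge d\omega .
\]
Contraction of the index $i$ with two independent vectors orthogonal to $\nabla\varphi$ gives $\omega\wedge d\mu=0$. It follows that $\omega\wedge d\omega=0$, that is, $d\varphi\wedge d\varphi_\tau\wedge d\tau=0$.

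Thus $\varphi_\tau$ is a function of $(\tau,\varphi)$. Integrating this ordinary differential equation gives $\varphi=\Phi(\tau,\eta)$, with $\eta=\eta(y,\vec x)$. The form $\omega=\Phi_\eta d\eta+\frac13\Phi_\tau d\tau$ involves only two variables. Hence $\omega=\Gamma\,d\xi$ for some functions $\Gamma$ and $\xi$ of $(\tau,\eta)$, with $\xi_\tau\xi_\eta\neq0$. Then $\mu=\mu(\xi)$, and (\ref{form}) gives
\begin{equation}\label{grad}
\nabla f=\mu(\xi)\,\vec x+\vec c\,(\xi),\qquad
\mu_\xi\,\vec x+\vec c_\xi=-\epsilon\,\Gamma f\,\Phi_\eta\nabla\eta\neq0 .
\end{equation}

At fixed $(y,\vec x)$, $\xi$ varies with $\tau$ and $\nabla\eta$ does not. So the vectors $\mu_\xi\vec x+\vec c_\xi$ for two nearby values of $\xi$ have zero cross product for all $\vec x$ in an open set. This means that the quadruples $(\mu_\xi,\vec c_\xi)$ are all proportional. After a Euclidean motion, $\mu_\xi\vec x+\vec c_\xi$ is therefore a function of $\xi$ times $\nabla s$, where
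\[
s=\tfrac12|\vec x|^2\quad(\text{spheres},\ \kappa=1)\qquad\text{or}\qquad s=x^1\quad(\text{planes},\ \kappa=0).
\]
The second equation in (\ref{grad}) now shows that $\eta=\eta(y,s)$ and that $f\eta_s$ is a function of $(\tau,\eta)$. The first shows that $f_s$ is a function of $\xi$ and that $\mu=\kappa f_s$. Differentiating $f\eta_s$ with respect to $s$, we find that $\eta_{ss}/\eta_s^2$ is a function of $(\tau,\eta)$, and hence of $\eta$ alone. A redefinition of $\eta$ makes $\eta_{ss}=0$, so that
\begin{equation}\label{sep}
f=\beta(y)A(\tau,\eta),\qquad \eta=\frac{s+\gamma(y)}{\beta(y)},\qquad \beta,A>0 .
\end{equation}

We take $(\tau,y,\eta)$ as independent variables and write a prime for $\partial_\eta$. Equations (\ref{a}) reduce to $A''=-\epsilon A\Phi'^2\neq0$ and $3A'_\tau=-\epsilon A\Phi'\Phi_\tau$. In particular we may assume $A'\neq0$. Let
\[
B=\frac{\beta_y}{\beta},\qquad C=\frac{\gamma_y}{\beta},\qquad
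U=B(A-\eta A')+CA',\qquad V=\frac{\beta_{yy}(A-\eta A')+\gamma_{yy}A'}{\beta}.
\]
Then $f_y=\beta U$ and $f_{yy}=\beta[V+(C-B\eta)^2A'']$. A constant shift $\eta\to\eta+c$ changes $C$ into $C+cB$. The field $\Phi$ cancels from (\ref{d}) and (\ref{e}), which become
\begin{align}
3(B+q)A_\tau&=r(5U+8qA),\label{d2}\\
\kappa E\beta^{-1}A'&=V-\nu U-6qrA-rAW(5\chi-2).\label{e2}
\end{align}

For spheres we use (\ref{e2}) and set $j=1$. For planes we use (\ref{g}) and set $j=2$. Both equations have the form
\begin{equation}\label{star}
E\beta^{-j}\,\partial_\eta^{\,j}A=L+AW\Theta ,
\end{equation}
with a non-vanishing left side, where
\begin{align*}
j=1:&\quad L=V-\nu U-6qrA, &&\Theta=-r(5\chi-2),\\
j=2:&\quad L=-(C-B\eta)^2A''-V-(4q-2)U-4q(q-1)A, &&\Theta=\chi_\tau+\chi(5\chi-2).
\end{align*}
Note that $\chi$ and $\Theta$ depend only on $(\tau,\eta)$. Since distinct exponentials, or distinct powers, are linearly independent, (\ref{star}) has three consequences.

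\begin{enumerate}
\item[(T1)] The identity $\chi\equiv2/5$ is impossible. It would give $\Theta=0$ and $A=e^{\alpha\tau}A_0(\eta)$ for a constant $\alpha$, and the left side would carry an extra factor $e^{2r\tau}$ relative to $L$.
\item[(T2)] Suppose $C=0$ and $A=e^{\alpha\tau}A_0(\eta e^{-b\tau})$. At fixed $y$ and $\eta e^{-b\tau}$, the three terms divided by $e^{\alpha\tau}$ vary as $e^{(2r-jb)\tau}$, $1$ and $e^{4(\alpha-k)\tau}$. If $2r\neq jb$, then $2r-jb=4(\alpha-k)$ and $L=0$.
\item[(T3)] Suppose $C=0$ and $A=A_1(\tau)|\eta|^n$. The three terms vary as $|\eta|^{n-j}$, $|\eta|^n$ and $|\eta|^{5n}$, so $n=-j/4$.
\end{enumerate}

{\it Non-constant $B$.} We may assume $B_y\neq0$. The $y$-derivative of (\ref{d2}) is
\begin{equation}\label{dy}
B_y\left[3A_\tau-5r(A-\eta A')\right]=5rC_yA' .
\end{equation}
Hence $C_y/B_y$ is constant, and a shift of $\eta$ makes $C$ constant. The bracket then vanishes, so $A=e^{\alpha\tau}A_0(\eta e^{-b\tau})$ with $\alpha=b=5r/3$. Equation (\ref{d2}) reduces to
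\[
5(C+q\eta)A'=-3qA .
\]
If $q=0$, then $C=0$, $r=1$ and $\alpha=k$, while $2r-jb=2-5j/3\neq0$. This violates (T2). If $q\neq0$, then $\eta A'/A$ is independent of $\tau$ and is also a function of $\eta e^{-b\tau}$, so it is constant. This gives $C=0$ and $n=-3/5$, which violates (T3).

Therefore $B$ is constant, and by (\ref{dy}) so is $C$. Then $V=BU$, and the three terms of (\ref{star}) depend on $y$ as
\begin{equation}\label{yexp}
e^{(2\nu-jB)y},\qquad 1,\qquad e^{wy},\qquad\text{where } w=4B+8q+4 .
\end{equation}

{\it Planes.} If $w\neq0$, equation (\ref{e2}) with $\kappa=0$ gives $\chi\equiv2/5$, against (T1). If $w=0$, then (\ref{yexp}) forces $B=\nu$, which gives $w=12r\neq0$.

{\it Spheres.} By (T1), the first and third terms in (\ref{yexp}) are both present. Their exponents must agree, which gives $B=-6q/5$.

Suppose $q\neq0$. We shift $\eta$ so that $C=0$, and (\ref{d2}) becomes $A_\tau=-\frac{10}{3}rA-10r\eta A'$. Thus (T2) applies with $\alpha=-10r/3$ and $b=10r$. It gives $-8r=-16r-4$, that is $r=-1/2$, and
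\[
0=L=\frac{117}{50}(A-\eta A')-\frac92A .
\]
Hence $n=-12/13$, which violates (T3).

There remains $q=0$. Then $B=0$, and (\ref{d2}) gives $C=0$. We write $f=e^{16\tau/15}Y(\tau,s)$, with $Y_s\neq0$. Equations (\ref{e}) and (\ref{g}) become
\[
5Y^4Y_\tau=-e^{22\tau/5}Y_s,\qquad
e^{22\tau/5}\left(2sY_{ss}+4Y_s\right)=(Y^4Y_\tau)_\tau+2Y^4Y_\tau .
\]
Together they imply $10sY_{ss}+Y_{s\tau}+\frac{132}{5}Y_s=0$. We now regard $s$ as a function of $(\tau,Y)$. The first equation integrates to $s=s_0(Y)+TY^{-4}$, with $T=e^{22\tau/5}/22$, and the last one becomes
\[
(s_\tau-10s)\,s_{YY}-s_Ys_{Y\tau}+\frac{132}{5}\,s_Y^2=0 .
\]
At fixed $Y$ the left side is a quadratic polynomial in $T$, with leading coefficient $240\,Y^{-10}\neq0$. This contradiction completes the proof of (i).

\subsection{General solution on a 5D apparent vacuum}

We now know that $\psi$ and $\varphi$ depend only on $(\tau,y)$. The condition ${}^{(5)}R=0$ reads $W\varphi_\tau^2=\varphi_y^2$. With $\zeta=F_y/F$ we have
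\[
\zeta_\tau=\chi_y,\qquad W_\tau=4(\chi-1)W,\qquad W_y=4(\zeta+1)W .
\]
By (\ref{ric}), the complete set of Einstein equations is
\begin{align}
\zeta_\tau&=\zeta(r-\chi)+q\chi-\tfrac{\epsilon}{3}\varphi_\tau\varphi_y,\label{h1}\\
\zeta_y+\zeta^2-\nu\zeta&=2q(2\zeta+1)+rW(5\chi-2)-\epsilon\varphi_y^2,\label{h2}\\
\zeta_y+\zeta^2-\nu\zeta&=W\chi(2\chi+r)-\tfrac{\epsilon}{3}\varphi_y^2,\label{h3}\\
\zeta_y+\zeta^2-2\zeta&=W\left[\chi_\tau+\chi(5\chi-2)\right].\label{h4}
\end{align}

Suppose that $d\varphi\neq0$ on an open set. Then $\varphi_y=\sigma\varphi_\tau\neq0$, with $\sigma^2=W$, and $\Box\varphi=0$ reduces to $\zeta=\sigma\chi$. Let $D_1=\partial_y-\sigma\partial_\tau$ and $D_2=\sigma\partial_\tau$. The relations above give
\[
D_1\sigma=2\sigma(\sigma+1),\quad D_2\sigma=2\sigma(\zeta-\sigma),\quad
D_1\zeta=2\zeta(\zeta+1),\quad [D_1,D_2]=2(\zeta+1)D_2 .
\]
Eliminating $\varphi_y$ between (\ref{h2}) and (\ref{h3}) gives $D_2\zeta=-q(\zeta+1)-r\sigma(\zeta-\sigma)$. The commutator applied to $\zeta$ then yields
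\begin{equation}\label{comp}
q(\zeta+1)^2+r\sigma(\zeta-\sigma)^2=0 .
\end{equation}
Applying $D_1-4\zeta$ to (\ref{comp}), we obtain $6r\sigma(\sigma+1)(\zeta-\sigma)^2=0$. Where $\zeta\neq\sigma$ we would have both $\sigma\equiv-1$ and $D_2\sigma\neq0$. So $\zeta=\sigma$, $\chi=1$ and $q(\zeta+1)=0$. But then (\ref{h3}) gives $\epsilon\varphi_y^2=3q\zeta(\zeta+1)=0$, a contradiction. Hence $\varphi$ is constant.

Put $Q=\chi^2-2r\chi+r$ and $m=3\chi-\nu-1$. Equations (\ref{h2})--(\ref{h4}) now give
\begin{equation}\label{vac}
WQ=q(2\zeta+1),\qquad W\chi_\tau=q\zeta-Wm\chi .
\end{equation}
For $q=0$ we have $Q=(\chi-1)^2$, so $\chi=1$. Then (\ref{h1}) holds, and (\ref{h2})--(\ref{h4}) all reduce to $F_{yy}-2F_y=3e^{4y}F^5$. With $z=e^{2y}=l^2$, this is (\ref{rad}).

For $q\neq0$ we differentiate the first equation in (\ref{vac}) with respect to $\tau$, and use (\ref{h1}) and (\ref{vac}) to eliminate $\zeta_\tau$, $\chi_\tau$ and $\zeta$. The result factorizes:
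\[
r(\chi-1)(Wm+q)=0 .
\]
Suppose $\chi\neq1$ on an open set, so that $Wm=-q$. The $\tau$-derivative of this relation gives $3\zeta=\chi-4$, and then (\ref{vac}) gives $3Q+m(2\chi-5)=0$. This is a quadratic equation for $\chi$ with leading coefficient $9$. So $\chi$ and $W=-q/m$ are constant, which contradicts $W_\tau=4(\chi-1)W$.

Therefore $\chi=1$ and $Q=m=-q$. Equations (\ref{vac}) become $-W=2\zeta+1$ and $\zeta=-W$, so $W=1$ and $\psi=0$. This completes the proof of Result 1.

The family (\ref{rad}) has the first integral $M=F_z^2-F^6/4$. The sectional curvature of the $x^ix^j$ planes is $-M/(t^2F^4)$, so for $M\neq0$ the metric is Ricci flat but not Riemann flat. On $l=l_0$ it still induces a homogeneous radiation dominated universe.

Leaving $g_{ll}$ unperturbed, as in \cite{abm}, does not help for a canonical field. In that case $R_{ij}=-2\psi_i\psi_j$ up to a multiple of $\delta_{ij}$; the non-diagonal part of this appears in eq.~(14) of \cite{abm}. The matrix $2\psi_i\psi_j+\varphi_i\varphi_j$ must then be a multiple of $\delta_{ij}$. Its rank is at most two, so it vanishes, and again $\nabla\psi=\nabla\varphi=0$.

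\subsection{A 5D metric with fluctuations of arbitrary amplitude}

We therefore change the perturbed metric. The first two terms of (\ref{bg}) equal $2\,du\,d(\lambda u)$, where
\begin{equation}\label{lam}
\lambda=\frac{l^2t^2}{2p(p-2)u^2}\quad(p\neq2),\qquad
\lambda=-\frac{t_0^2\ln(t/l)}{4u}\quad(p=2).
\end{equation}
This identifies (\ref{bg}) with the ambient metric \cite{fg} of flat 3D space. We leave those two terms unchanged and consider
\begin{equation}\label{new}
dS^2=-l^2dt^2+\frac{t^2}{(p-1)^2}\,dl^2+u^2h_{ij}(\lambda,\vec x)\,dx^idx^j,\qquad
\varphi=\varphi(\lambda,\vec x).
\end{equation}

\medskip
\noindent{\bf Result 2.} {\it Let $\psi_0(\vec x)$ and $\varphi_0(\vec x)$ be real functions, of any amplitude, with bounded holomorphic extensions to a strip $|{\rm Im}\,\vec x|<\delta$. (Every analytic function periodic in the three directions qualifies.) For some $\lambda_0>0$ there is a unique analytic solution of (\ref{ein}) of the form (\ref{new}), defined for all $\vec x$ and $|\lambda|<\lambda_0$, with $h_{ij}=e^{-2\psi_0}\delta_{ij}$ and $\varphi=\varphi_0$ at $\lambda=0$.}
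\medskip

We follow the scheme of \cite{fg}, where the vacuum case is treated. Convergence of such vacuum expansions is also studied in \cite{kr}, and formal expansions with a scalar field in \cite{hss}. Here we need convergence with the back reaction of $\varphi$, so we give the proof.

Let $S=\frac12h^{-1}\partial_\lambda h$ and $\theta={\rm tr}\,S$, and let $\hat S$ be the trace-free part of $S$. Put
\[
{\cal Q}^i{}_j=h^{ik}\left[R_{kj}(h)-\epsilon\varphi_k\varphi_j\right],\qquad
{\cal E}_{IJ}=R_{IJ}-\epsilon\varphi_{,I}\varphi_{,J}.
\]
In the coordinates $(u,\lambda,\vec x)$, the components ${\cal E}_{uJ}$ vanish identically, and (compare chapter 3 of \cite{fg})
\begin{align}
h^{ik}{\cal E}_{kj}&=\left(2\lambda\,\partial_\lambda S-S+2\lambda\theta S-\theta\,{\bf 1}+{\cal Q}\right)^i{}_j,\label{n1}\\
{\cal E}_{\lambda\lambda}&=-\theta_\lambda-{\rm tr}\,S^2-\epsilon\varphi_\lambda^2,\label{n2}\\
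u^2\,\Box\varphi&=\varphi_\lambda-2\lambda\varphi_{\lambda\lambda}-2\lambda\theta\varphi_\lambda+\Delta_h\varphi .\label{n3}
\end{align}

{\it Formal solution.} We set to zero (\ref{n2}), (\ref{n3}) and the trace-free part of (\ref{n1}). We impose the trace of (\ref{n1}) only at $\lambda=0$, where it reads $4\theta={\rm tr}\,{\cal Q}$. In these equations the coefficients of $\lambda^n$ in $\hat S$ and $\varphi_\lambda$ appear with the factor $2n-1$. For $n\geq1$, that in $\theta$ appears with the factor $n$. These factors never vanish, so the power series of the symmetric tensor $h$ and of $\varphi$ are uniquely determined.

{\it Convergence.} Let $Z=(h,h^{-1},\varphi)$ and $\Pi=(\hat S,\theta,\varphi_\lambda)$, and let $[\,\cdot\,]_n$ denote the coefficient of $\lambda^n$. By the definition of $S$,
\[
(n+1)[Z]_{n+1}=[{\cal L}(Z,\Pi)]_n ,
\]
where ${\cal L}$ is a polynomial, linear in $\Pi$. By (\ref{n1})--(\ref{n3}), each component of $[\Pi]_n$ has the form
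\[
c_n\,[{\cal M}(Z,\nabla Z,\nabla\nabla Z)]_n+c'_n\,[{\cal N}(\Pi)]_{n-1},\qquad
|c_n|,\ |c_n'|\leq\frac{3}{2n+1}.
\]
Here ${\cal M}$ is a fixed polynomial and ${\cal N}$ a fixed quadratic form. The bound holds because $1/|2n-1|\leq3/(2n+1)$ for $n\geq0$ and $1/n\leq3/(2n+1)$ for $n\geq1$.

Let a tilde on these polynomials mean that all their coefficients are replaced by absolute values. We consider the auxiliary problem
\begin{equation}\label{ck}
\partial_\varrho\tilde Z=2\tilde{\cal L},\qquad
\partial_\varrho\tilde\Pi=3\tilde{\cal M}+3\tilde{\cal N},\qquad \tilde\Pi|_{\varrho=0}=0,
\end{equation}
where $\tilde Z|_{\varrho=0}$ is a convergent majorant of the Taylor series of the data at a point $\vec x_0$. Adding $\nabla\tilde Z$ to the unknowns makes (\ref{ck}) a first order Cauchy--Kovalevskaya system, so it has an analytic solution. By uniqueness and parity,
\[
\tilde Z=\sum_n\tilde Z_n\varrho^{2n},\qquad \tilde\Pi=\sum_n\tilde\Pi_n\varrho^{2n+1}.
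\]
These coefficients obey the same recursion as before, with the tilded polynomials and $c_n=c_n'=3/(2n+1)$. By induction they majorize $[Z]_n$ and $[\Pi]_n$, so our series converge. By Cauchy's estimates one majorant serves for every $\vec x_0$. The convergence is therefore uniform in $\vec x$, and $h$ is positive definite if $\lambda_0$ is small enough.

{\it Remaining equations.} The only components of ${\cal E}$ not yet known to vanish are ${\cal E}_{ij}=\Omega\,h_{ij}$ and ${\cal E}_{\lambda i}=J_i$, and $\Omega=0$ at $\lambda=0$. Since $\Box\varphi=0$, the Bianchi identity gives $\nabla^I{\cal E}_{IJ}=\frac12\partial_J{\cal E}^I{}_I$. Its $i$ and $\lambda$ components are
\[
J_i-2\lambda\,\partial_\lambda J_i-2\lambda\theta J_i=\tfrac12\,\partial_i\Omega,\qquad
\tfrac32\,\partial_\lambda\Omega={\rm div}_hJ-\theta\,\Omega .
\]
If $\Omega=O(\lambda^n)$, the first equation gives $J=O(\lambda^n)$, because $1-2\lambda\partial_\lambda$ annihilates no integer power of $\lambda$. The second then gives $\Omega=O(\lambda^{n+1})$. By induction and analyticity, $\Omega=0$ and $J=0$. This proves Result 2.

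For constant $\varphi_0$ the series terminates, as is known for conformally flat data \cite{ss,fg}:
\begin{equation}\label{closed}
h=e^{-2\psi_0}\left({\bf 1}+\lambda e^{2\psi_0}P\right)^2,\qquad
P_{ij}=\psi_{0,ij}+\psi_{0,i}\psi_{0,j}-\tfrac12|\nabla\psi_0|^2\delta_{ij}.
\end{equation}
To verify this, take Minkowski space with coordinates $(X^+,\vec X,X^-)$ and metric $-2dX^+dX^-+d\vec X^2$. Define
\[
K=\left(1,\vec x,\tfrac12|\vec x|^2\right),\qquad X=e^{-\psi_0}K,\qquad
X^*=e^{\psi_0}\left[(0,\vec 0,1)-\psi_{0,i}K_{,i}+\tfrac12|\nabla\psi_0|^2K\right].
\]
The vectors $X$ and $X^*$ are null and orthogonal to $X_{,i}$. They satisfy $X\cdot X^*=-1$ and $X^*_{,i}=-e^{2\psi_0}P_{ij}X_{,j}$. Hence the map $u(X-\lambda X^*)$ pulls the flat metric back to (\ref{new}), with $h$ given by (\ref{closed}). This solution is Riemann flat, so it is an apparent vacuum. It is valid for any smooth $\psi_0$, wherever $\det({\bf 1}+\lambda e^{2\psi_0}P)\neq0$.

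\section{Effective 4D dynamics of the inflaton and metric fluctuations}

On the foliation $l=l_0$, the metric (\ref{new}) induces
\begin{equation}\label{4d}
dS^2=-l_0^2dt^2+a^2(t)\,h_{ij}(\lambda(t),\vec x)\,dx^idx^j,\qquad a=u|_{l=l_0}.
\end{equation}
By (\ref{lam}), $\lambda\to0$ as $t\to\infty$ if $p>1$, and as $t\to0$ if $p<1$. Result 2 therefore covers all of 3D space for all sufficiently late times in power-law inflation, and for all sufficiently early times in a decelerated universe.

For brevity we now take $p\neq2$. In terms of the Hubble parameter $H=p/(l_0t)$,
\[
\lambda=\frac{p}{2(p-2)}\,\frac{1}{(aH)^2},\qquad
\dot\lambda=\frac{1-p}{p-2}\,\frac{H}{(aH)^2},
\]
where the dot is the derivative with respect to the proper time $l_0t$. Our series is thus a convergent expansion on super-Hubble scales. From (\ref{n1}) and (\ref{n3}), its first terms are
\begin{align}
h_{ij}&=e^{-2\psi_0}\delta_{ij}+2\lambda\left[P_{ij}-\epsilon\left(\varphi_{0,i}\varphi_{0,j}-\tfrac14|\nabla\varphi_0|^2\delta_{ij}\right)\right]+O(\lambda^2),\label{hexp}\\
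\varphi&=\varphi_0-\lambda\,e^{2\psi_0}\left(\nabla^2\varphi_0-\nabla\psi_0\cdot\nabla\varphi_0\right)+O(\lambda^2).
\end{align}
The term proportional to $\epsilon$ is the back reaction of the inflaton on the metric.

The effective energy density, defined by the Einstein tensor of (\ref{4d}) for observers at fixed $\vec x$, is given exactly by
\begin{equation}
8\pi G\rho=3H^2+2H\dot\lambda\,\theta+\tfrac12\dot\lambda^2\left(\theta^2-{\rm tr}\,S^2\right)+\frac{R(h)}{2a^2}.
\end{equation}
At $\lambda=0$ we have $R(h)=e^{2\psi_0}(4\nabla^2\psi_0-2|\nabla\psi_0|^2)$ and $4\theta=R(h)-\epsilon e^{2\psi_0}|\nabla\varphi_0|^2$. With $\bar\rho=3H^2/(8\pi G)$, the density contrast is
\begin{equation}\label{contrast}
\frac{\rho-\bar\rho}{\bar\rho}=
\frac{e^{2\psi_0}\left[4\nabla^2\psi_0-2|\nabla\psi_0|^2+\epsilon(1-p)|\nabla\varphi_0|^2\right]}{6(2-p)(aH)^2}
+O\!\left((aH)^{-4}\right),
\end{equation}
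uniformly in $\vec x$. No expansion in the amplitude of $\psi_0$ or $\varphi_0$ has been made.

By (\ref{contrast}), the hypersurfaces of uniform density are $t=t_*[1+O(\lambda)]$, with $t_*$ constant. Their intrinsic metric, divided by $a^2(t_*)$, tends to $e^{-2\psi_0}\delta_{ij}$ as $\lambda\to0$. These hypersurfaces are defined by a physical quantity, so $-\psi_0$ is the gauge-invariant non-linear curvature perturbation of \cite{sb,lms}.

\section{Final Comments}

We have determined all the solutions of the non-perturbative formalism of \cite{ab1,ab2}. Once the non-diagonal Einstein equations are included, the exponential metric admits no spatial fluctuation, even locally, for either sign of the coupling and with or without the condition ${}^{(5)}R=0$. With that condition, only the background and the family (\ref{rad}) remain. We have not listed the $\vec x$-independent solutions with ${}^{(5)}R\neq0$, which lie outside that formalism.

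The STM theory itself does admit strong scalar fluctuations. The metric (\ref{new}) realizes arbitrarily large profiles of the curvature perturbation and of the inflaton, and for a constant inflaton it is a Riemann flat vacuum in closed form. In this family ${}^{(5)}R=\epsilon u^{-2}(h^{ij}\varphi_i\varphi_j-2\lambda\varphi_\lambda^2)$, so the condition ${}^{(5)}R=0$ must be given up when the inflaton fluctuates. The construction describes the modes that are frozen on super-Hubble scales. It does not give the most general 5D perturbation, and we have not addressed quantization.

\begin{thebibliography}{99}
\bibitem{rs} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 4690 (1999).
\bibitem{ow} J. M. Overduin and P. S. Wesson, Phys. Rept. {\bf 283}, 303 (1997).
\bibitem{ab0} M. Anabitarte and M. Bellini, {\it Scalar metric fluctuations in space time matter inflation}, arXiv:gr-qc/0605090.
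\bibitem{ab1} M. Anabitarte and M. Bellini, {\it Gauge invariant metric fluctuations in the early universe from STM theory of gravity: nonperturbative formalism}, arXiv:0705.3475.
\bibitem{ab2} M. Anabitarte and M. Bellini, {\it Non-perturbative scalar gauge-invariant metric fluctuations from the Ponce de Le\'on metric in the STM theory of gravity}, arXiv:0710.1640.
\bibitem{abm} M. Anabitarte, M. Bellini and J. E. Madriz Aguilar, {\it Scale invariant scalar metric fluctuations during inflation: non-perturbative formalism from a 5D vacuum}, arXiv:0905.1984.
\bibitem{pdl} J. Ponce de Le\'on, Gen. Rel. Grav. {\bf 20}, 539 (1988).
\bibitem{sw} S. S. Seahra and P. S. Wesson, Class. Quant. Grav. {\bf 19}, 1139 (2002).
\bibitem{fg} C. Fefferman and C. R. Graham, {\it The Ambient Metric}, Annals of Mathematics Studies 178 (Princeton University Press, 2012).
\bibitem{kr} S. Kichenassamy, Adv. Math. {\bf 184}, 268 (2004); A. D. Rendall, Ann. Henri Poincar\'e {\bf 5}, 1041 (2004).
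\bibitem{hss} S. de Haro, K. Skenderis and S. N. Solodukhin, Commun. Math. Phys. {\bf 217}, 595 (2001).
\bibitem{ss} K. Skenderis and S. N. Solodukhin, Phys. Lett. {\bf B472}, 316 (2000).
\bibitem{sb} D. S. Salopek and J. R. Bond, Phys. Rev. {\bf D42}, 3936 (1990).
\bibitem{lms} D. H. Lyth, K. A. Malik and M. Sasaki, JCAP {\bf 0505}, 004 (2005).
\end{thebibliography}

\end{document}
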